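\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[Differentiable uniformization]{Differentiable uniformization of the leaves of foliations: the regularity in Candel's theorem}
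\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Candel's theorem gives a foliation by hyperbolic surfaces a leafwise metric of curvature $-1$, which in general is only H\"older continuous transversally. We prove that, for every finite $k$, a smooth foliation by hyperbolic surfaces of a closed manifold carries such a metric of class $C^k$, provided that the conformal structure is allowed to change. This holds without restriction up to dimension seven, and in every dimension when there is no compact leaf of small genus. We then show that it fails for $k=\infty$: there is a real analytic foliation of a closed $5$-manifold, with negatively curved leaves, for which no smooth metric gives all the leaves curvature $-1$. In particular, a question of Alvarez and Smith has a negative answer.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\textbf{Candel's theorem}} In this paper $M$ is a closed manifold and $\cF$ is a smooth foliation of $M$ by oriented surfaces, of codimension $d$. Smooth always means $C^\infty$ in all the variables. We say that $\cF$ is a \emph{foliation by hyperbolic surfaces} if, for one and hence for every Riemannian metric on $M$, each leaf is conformally covered by the disc. A \emph{hyperbolic metric} on $\cF$ is a continuous Euclidean structure on $T\cF$ which makes every leaf a surface of curvature $-1$. It is \emph{of class $C^k$} if it is induced by a $C^k$ Riemannian metric on $M$. A tensor is of class $C^\infty_l$ if its leafwise derivatives of all orders exist and are continuous on $M$.

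Candel's theorem \cite{Candel} (see also Verjovsky \cite{Ver}) states that every conformal class on a foliation by hyperbolic surfaces contains exactly one hyperbolic metric, and that this metric is of class $C^\infty_l$. It gives no transverse derivative, even when all the data are smooth.

\medskip
\paragraph{\textbf{Transverse regularity}} Alvarez and Smith \cite{AS} extended Candel's theorem to prescribed negative curvature. They asked whether smooth data produce a smooth metric, and in particular whether Candel's metric is transversally smooth. They proved that it is for foliations with a complete system of normal tubes, such as suspensions and Riemannian foliations, under the uniform bounds of \cite[\S5.2]{AS}. For arbitrary foliations, the best result we know of is due to Dinh, Nguy\^en and Sibony \cite{DNS}: Candel's metric is H\"older continuous, with a small exponent. One may of course smooth the metric, as Thurston points out in \cite{Thurston}, but its curvature is then only close to $-1$.

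In a prescribed conformal class one cannot do better than H\"older continuity (see \S\ref{ss.three}). But a real foliation has no preferred conformal class, and the basic question is whether it carries \emph{any} differentiable hyperbolic metric. Our first result is that every finite order of differentiability can be reached.

\begin{maintheorem}\label{thmA}
Let $(M,\cF)$ be a foliation by hyperbolic surfaces. Suppose that $\dim M\leq 7$ or, more generally, that the genus $\gamma$ of every compact leaf satisfies $6\gamma-6>d$. Then for every integer $k\geq2$ there is a Riemannian metric of class $C^k$ on $M$ for which all the leaves have curvature $-1$.
\end{maintheorem}

No assumption is made on the holonomy. Our second result is that the conclusion is optimal.

\begin{maintheorem}\label{thmB}
There is a real analytic foliation $\cF$ by hyperbolic surfaces of a closed $5$-manifold which carries no smooth hyperbolic metric. More precisely, $\cF$ has a real analytic leafwise metric $g$ of curvature at most $-1$ with the following property. If $h$ is a hyperbolic metric of class $C^k$ on $\cF$, and if $h\leq\Lambda^2g$ with $\Lambda>0$, then $k\leq4\Lambda+2$.
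\end{maintheorem}

For this foliation, the answer to the question of Alvarez and Smith is negative in every conformal class. We do not know whether the condition on compact leaves in Theorem \ref{thmA} is needed when $\dim M\geq8$, nor whether smooth hyperbolic metrics always exist when $\dim M$ is $3$ or $4$.

\medskip
\paragraph{\textbf{Motivations}} The leaves of a taut foliation of a closed hyperbolic $3$-manifold are hyperbolic (see \cite{Calegari}). Theorem \ref{thmA} thus applies to every smooth oriented foliation of this kind.

It also bears on the ergodic theory of foliations. Under its hypotheses, the unit tangent bundles of the leaves are the orbits of a locally free action of $\mathrm{PSL}_2(\R)$ of class $C^k$, with $k$ as large as one likes. In the work of Bonatti, G\'omez-Mont and Mart\'inez \cite{BGM}, the use of Pesin theory requires a foliated geodesic flow of class $C^2$, while the comparison with harmonic measures requires constant curvature. Both can now be assumed at once.

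\medskip
\paragraph{\textbf{Methods and earlier work}} To prove Theorem \ref{thmA} we smooth a hyperbolic metric and then correct its curvature. Killing fields obstruct compactly supported corrections, as static potentials do in Corvino's gluing theorem \cite{Corvino}. The error must therefore be sent to infinity along the leaves, in the manner of Block and Weinberger \cite{BW}. This preserves $k$ derivatives if the Killing fields grow much faster than the holonomy. The condition is analogous to that of the $C^r$ section theorem \cite{HPS}.

The main observation is that \emph{all} the Killing fields can be made to grow as fast as we wish, by going far along a harmonic map ray of Wolf, Hitchin and Wan \cite{Wolf,Hitchin,Wan}. For this we need a holomorphic quadratic differential which vanishes identically on no leaf. For earlier constructions of holomorphic differentials and deformations of laminations, see \cite{Ghys,Deroin,AS2}.

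For Theorem \ref{thmB}, we show that smoothness forces cross-ratios at infinity to be rational functions along a contracted direction. This is reminiscent of non-stationary normal forms \cite{GK}, although our argument is direct.

\medskip
\paragraph{\textbf{Structure of the paper}} Section \ref{s.smoothing} contains the smoothing theorem. In Section \ref{s.stretch} we construct metrics to which it applies and deduce Theorem \ref{thmA}. Theorem \ref{thmB} is proved in Section \ref{s.example}, which uses only \S\ref{ss.cartan}. The appendix treats two leafwise elliptic equations by standard methods.

\section{Growth of Killing fields and smoothing}\label{s.smoothing}

In this section we give a condition under which a hyperbolic metric is a limit of hyperbolic metrics of class $C^k$.

By convolution in foliated charts, a tensor of class $C^\infty_l$ can be approximated by smooth tensors, uniformly together with any finite number of leafwise derivatives. Applying this to Candel's metric, we obtain a smooth Riemannian metric $g$ on $M$ whose leaves have curvature $-\kappa<0$. We fix it until the end of Section \ref{s.stretch}. Unless otherwise stated, distances, balls and the leafwise Laplacian $\Delta$ refer to $g$. The universal cover of a leaf $L$ is denoted by $\tL$.

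\subsection{Hyperbolic metrics and flat connections}\label{ss.cartan}

Let $E=T\cF\oplus\R$, with the Lorentzian form $\langle\sigma,\sigma\rangle=g(v,v)-t^2$ and the Euclidean norm $|\sigma|^2=g(v,v)+t^2$, where $\sigma=(v,t)$. Let $s$ be the section $(0,1)$. By a \emph{connection} we mean a connection on $E$ along the leaves which preserves $\langle\cdot,\cdot\rangle$. All differential forms are leafwise forms.

The Lorentzian cross product identifies $E$ with $\mathfrak{so}(E)$, and this identification is parallel for every connection. Two connections thus differ by an $E$-valued $1$-form, curvatures are $E$-valued $2$-forms, and
\begin{equation}\label{e.curv}
\Omega(\nabla+a)=\Omega(\nabla)+d^\nabla a+N(a),
\end{equation}
where $N$ is a smooth, fibrewise quadratic map which does not depend on $\nabla$.

Let $h$ be a leafwise metric with Levi-Civita connection $D^h$. The formula
$$(v,t)\longmapsto\big(D^h_Xv+tX,\;X\cdot t+h(X,v)\big)$$
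defines a covariant derivative which preserves $h(v,v)-t^2$. Write $h=g(S\cdot,S\cdot)$ with $S$ positive and symmetric. Conjugating by $S\oplus1$, we obtain a connection $\nabla^h$ on $E$, the \emph{Cartan connection} of $h$. It depends smoothly on the leafwise $1$-jet of $h$. It satisfies $h=\langle\nabla^hs,\nabla^hs\rangle$, and it is flat exactly when $h$ is hyperbolic.

Suppose that $h$ is hyperbolic. In a parallel trivialization of $E$ over $\tL$, the section $s$ is an isometry from $(\tL,h)$ onto the hyperboloid model of the hyperbolic plane. The parallel sections correspond to the Killing fields. We record two formulas from this model. If $P$ is the parallel transport between $x,y\in\tL$, then
\begin{equation}\label{e.transport}
-\langle Ps(x),s(y)\rangle=\cosh d_h(x,y),\qquad \|P\|=e^{d_h(x,y)}.
\end{equation}
If $\sigma$ is parallel and $f=\langle\sigma,s\rangle$, then
\begin{equation}\label{e.hess}
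\mathrm{Hess}_hf=fh,\qquad|\sigma|^2=f^2+|df|_h^2.
\end{equation}

Conversely, let $\nabla$ be a flat connection of class $C^k$, $k\geq2$, such that $X\mapsto\nabla_Xs$ is injective. In local parallel frames, $s$ immerses the plaques in the hyperboloid. Hence $\langle\nabla s,\nabla s\rangle$ is a hyperbolic metric of class $C^k$.

\subsection{The smoothing theorem}

\begin{defn}
Let $\beta>0$. A hyperbolic metric $h$ of class $C^\infty_l$ is \emph{$\beta$-stretched} if there is $c>0$ such that
$$\max_{B(x,R)}|\sigma|\geq c\,e^{\beta R}\,|\sigma(x)|$$
for every leaf $L$, every $\nabla^h$-parallel section $\sigma$ over $\tL$, every $x\in\tL$ and every $R\geq0$.
\end{defn}

Note that the balls are those of the fixed metric $g$.

\begin{theorem}[Smoothing]\label{t.smoothing}
For every $k\geq2$ there is $\beta_k$, depending only on $k$ and $(M,\cF,g)$, such that every $\beta$-stretched hyperbolic metric with $\beta>\beta_k$ is a uniform limit of hyperbolic metrics of class $C^k$.
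\end{theorem}

\subsection{Preliminaries}

\paragraph{\textbf{Walking in the leaves}} Let $X_1,\dots,X_m$ be smooth vector fields tangent to $\cF$, with time-one maps $\phi_1,\dots,\phi_m$. A word $w=(i_1,\dots,i_n)$ acts by $\phi_{i_n}\circ\dots\circ\phi_{i_1}$ on $M$, and also on each $\tL$ by lifting the flows.

\begin{lemma}\label{l.walk}
One can choose $X_1,\dots,X_m$ and $r>0$ with the following property. For every leaf $L$, every $n$ and all $x,y\in\tL$ with $d(x,y)\leq rn$, there is a word $w$ of length $n$ such that $d(wx,y)\leq1$.
\end{lemma}

\begin{proof}
Take a finite family $(Y_i)$ of smooth tangent vector fields which spans $T\cF$ everywhere, contains $0$ and is stable under change of sign. There is $c>0$ such that every unit vector of $T\cF$ has scalar product at most $-c$ with some $Y_i$. Since the curvature is pinched and negative, the functions $d(\cdot,y)$ are smooth outside $B(y,1/2)$, with uniformly bounded Hessian. Put $X_i=\tau Y_i$ with $\tau>0$ small. As long as $d(x,y)>1$, some $\phi_i$ then brings $x$ closer to $y$ by at least $r=c\tau/2$. Once $d(x,y)\leq1$, we use the zero vector field.
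\end{proof}

\paragraph{\textbf{Rescaled norms}} Fix $k$, and fix smooth covariant derivatives $D$, in all directions of $M$, on the bundles under consideration. For $0<\delta\leq1$ and a section $\eta$ of class $C^k$, let
$$\|\eta\|_\delta=\max_{0\leq j\leq k}\ \delta^j\sup_M|D^j\eta|.$$
These are equivalent Banach norms, and $\|\eta\|_\delta\to\sup|\eta|$ as $\delta\to0$. By the Leibniz rule,
\begin{equation}\label{e.leibniz}
\|N(a)-N(a')\|_\delta\leq C\big(\|a\|_\delta+\|a'\|_\delta\big)\|a-a'\|_\delta,
\end{equation}
with $C$ independent of $\delta$.

For an operator $U$ between spaces of $C^k$ sections, let $[U]$ be the upper limit, as $\delta\to0$, of its norm with respect to $\|\cdot\|_\delta$. This quantity is subadditive and submultiplicative. Suppose that $(U\eta)(y)=b(y)\,\eta(\psi(y))$, where $\psi$ is a smooth diffeomorphism and $b$ is a smooth family of linear maps between the relevant fibres. Then
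\begin{equation}\label{e.symbol}
[U]\leq\sup|b|\cdot\max(1,\sup|D\psi|)^k.
\end{equation}
Indeed, $D^j(U\eta)$ is the sum of $b\,(D^j\eta\circ\psi)(D\psi,\dots,D\psi)$ and of terms which involve fewer derivatives of $\eta$. The latter contribute $O(\delta)\|\eta\|_\delta$. The same bound holds for the integral over $t\in[0,1]$ of a smooth family of such operators, the suprema being taken over $t$ as well. What matters is that no derivative of $b$ appears in \eqref{e.symbol}.

\subsection{Proof of Theorem \ref{t.smoothing}}

Take $X_1,\dots,X_m$ and $r$ from Lemma \ref{l.walk}. Let $\ell\geq1$ bound all the $|D\phi_i^{-1}|$, and put
$$\beta_k=\frac{\log m+(k+2)\log\ell}{r}.$$
Let $h$ be $\beta$-stretched, with $\beta>\beta_k$. Given a connection and a word $w$, let $P_w:E_x\to E_{wx}$ be the parallel transport along the broken flow line. By Lemma \ref{l.walk} and \eqref{e.transport}, there is $c'>0$ such that, for the connection $\nabla^h$,
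$$\max_{|w|=n}|P_w\sigma|\geq2c'e^{\beta rn}|\sigma|\qquad\text{for all }n\text{ and all }\sigma\in E.$$
We fix $n$, once and for all, so that $\Theta=c'e^{\beta rn}$ satisfies
\begin{equation}\label{e.n}
m^n\,\ell^{(k+2)n}\,\Theta^{-1}\leq1/4.
\end{equation}
From now on, sums and maxima are over the words of length $n$.

Let $(h_j)$ be a sequence of smooth metrics converging to $h$ with two leafwise derivatives. Write $\nabla=\nabla^{h_j}$, and let $\Omega$ be its curvature. The connection $\nabla$ is smooth and tends uniformly to $\nabla^h$, and $\epsilon=\sup|\Omega|$ tends to $0$. For large $j$ we have $\max_w|P_w\sigma|\geq\Theta|\sigma|$, where $P_w$ now refers to $\nabla$. The constants $C$ below do not depend on $j$.

\medskip
\paragraph{\textbf{Splitting a vector into contracted pieces}} Let a star denote the Euclidean adjoint. Define smooth endomorphisms of $E$ by
$$G=\sum_wP_w^{-1}(P_w^{-1})^*,\qquad\Pi_w=P_w^{-1}(P_w^{-1})^*G^{-1}.$$
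Since $P_w$ is Lorentzian, $(P_w^{-1})^*=JP_wJ$, where $J(v,t)=(v,-t)$. Thus $(G\sigma,\sigma)=\sum_w|P_wJ\sigma|^2\geq\Theta^2|\sigma|^2$, so that $G$ is indeed invertible. Moreover $\sum_w|P_w\Pi_w\sigma|^2=(G^{-1}\sigma,\sigma)$. Hence
\begin{equation}\label{e.pi}
\sum_w\Pi_w=\Id,\qquad|P_w\Pi_w|\leq\Theta^{-1},\qquad|\Pi_w|\leq C.
\end{equation}

\paragraph{\textbf{A homotopy formula}} Let $X=X_i$. Parallel transport lifts the flow of $X$ to a flow of automorphisms of $E$. Let $U^t$ be the corresponding push-forward of $E$-valued forms. For a $2$-form $\eta$, which has top degree, Cartan's formula reads
$$\frac{d}{dt}U^t\eta=-U^td^\nabla\iota_X\eta.$$
We have $U^td^\nabla=d^{\nabla_t}U^t$, where $\nabla_t$ is the push-forward of $\nabla$. The Lie derivative of $\nabla$ along the lifted flow is $\iota_X\Omega$, so that $|\nabla_t-\nabla|\leq C\epsilon$ for $t\in[0,1]$. Writing $U_i=U^1$ and integrating, we get
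$$\Id-U_i=d^\nabla H_i+Z_i,\qquad H_i=\int_0^1U^t\iota_X\,dt,\qquad Z_i=\int_0^1(d^{\nabla_t}-d^\nabla)\,U^t\iota_X\,dt.$$
The operator $d^{\nabla_t}-d^\nabla$ has order zero. By \eqref{e.symbol}, we have $[U_i]\leq C$, $[H_i]\leq C$ and $[Z_i]\leq C\epsilon$.

For a word $w$, let $U_w=U_{i_n}\cdots U_{i_1}$. The telescoping sum
$$\Id-U_w=\sum_{p=1}^n(\Id-U_{i_p})U_{i_{p-1}}\cdots U_{i_1}$$
gives $\Id-U_w=d^\nabla H_w+Z_w$, with $[H_w]\leq C$ and $[Z_w]\leq C\epsilon$. Composing on the right with $\Pi_w$ and summing over $w$, we obtain
\begin{equation}\label{e.homotopy}
\Id=d^\nabla H+K,\qquad H=\sum_wH_w\Pi_w,\qquad K=\sum_wU_w\Pi_w+\sum_wZ_w\Pi_w.
\end{equation}

We apply \eqref{e.symbol} to the product $U_w\Pi_w$. Here $\psi=w^{-1}$, and $b$ is the product of $P_w\Pi_w$ with a leafwise Jacobian of $w^{-1}$. By \eqref{e.pi}, $[U_w\Pi_w]\leq\Theta^{-1}\ell^{(k+2)n}$. By \eqref{e.n} we conclude that
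$$[H]\leq C,\qquad[K]\leq1/4+C\epsilon.$$

\paragraph{\textbf{Correcting the curvature}} We may assume $\epsilon>0$, for otherwise $h_j$ is already hyperbolic. Take $j$ large. Then take $\delta$, depending on $j$, so small that
$$\|H\|_\delta\leq2C,\qquad\|K\|_\delta\leq1/2,\qquad\|\Omega\|_\delta\leq2\epsilon.$$
By \eqref{e.leibniz}, if $\epsilon$ is small enough, the map
$$\eta\longmapsto K\eta-\Omega-N(H\eta)$$
is a contraction of the ball $\|\eta\|_\delta\leq8\epsilon$ in the space of $E$-valued $2$-forms of class $C^k$. Let $\eta$ be its fixed point and let $a=H\eta$. Then $a$ is of class $C^k$ and $\sup|a|\leq16C\epsilon$. By \eqref{e.homotopy}, $d^\nabla a=-\Omega-N(a)$, so that $\nabla'=\nabla+a$ is flat by \eqref{e.curv}.

As $j\to\infty$, the connection $\nabla'$ tends uniformly to $\nabla^h$. For large $j$, the tensor $\langle\nabla's,\nabla's\rangle$ is therefore a hyperbolic metric of class $C^k$, and it tends uniformly to $h$.\qed

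\section{Quadratic differentials and stretched metrics}\label{s.stretch}

This section is devoted to the following statement. Together with Theorem \ref{t.smoothing}, it proves Theorem \ref{thmA}.

\begin{theorem}[Stretching]\label{t.stretch}
Under the hypotheses of Theorem \ref{thmA}, there is a $\beta$-stretched hyperbolic metric for every $\beta>0$.
\end{theorem}

The metric $g$ makes the leaves Riemann surfaces. Let $\cK$ be their canonical bundle, a smooth Hermitian line bundle over $M$. Let $\cQ$ be the Banach space of continuous sections of $\cK^2$ which are holomorphic along the leaves. Its elements are of class $C^\infty_l$. In a holomorphic coordinate on a leaf we write $g=\rho|dz|^2$, $q=\varphi\,dz^2$ and $|q|=|\varphi|/\rho$. Note that $\Delta\log\rho=2\kappa$. The next lemma is proved in the appendix.

\begin{lemma}\label{l.pde}
There are constants $C,\alpha>0$, depending only on $(M,\cF,g)$, such that the following holds.
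\begin{enumerate}
\item For every section $b$ of $\cK$ of class $C^\infty_l$, the equation $\Delta v-\kappa v=b$ has a solution of class $C^\infty_l$, where $\Delta$ is the connection Laplacian. On each leaf it is the only bounded solution. The section $v$ and its first leafwise derivative are bounded by $C\sup|b|$. If $b$ is smooth, both are $\alpha$-H\"older on $M$.
\item For every $q\in\cQ$, the following equation has a solution $u$ of class $C^\infty_l$:
\begin{equation}\label{e.bochner}
\Delta u=e^{2u}-|q|^2e^{-2u}-\kappa.
\end{equation}
\end{enumerate}
\end{lemma}

\subsection{Differentials which vanish on no leaf}

\begin{proposition}\label{p.q}
Under the hypotheses of Theorem \ref{thmA}, there is $q\in\cQ$ which does not vanish identically on any leaf.
\end{proposition}

\paragraph{\textbf{A projection}} Define $\partial(v\,dz)=\rho\,(v/\rho)_z\,dz^2$ and $\bar\partial(\varphi\,dz^2)=\rho^{-1}\varphi_{\bar z}\,dz$. These are components of the Levi-Civita derivative, and $4\bar\partial\partial=\Delta-\kappa$ on sections of $\cK$. For a section $b$ of $\cK^2$ of class $C^\infty_l$, put
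$$\cB b=b-\partial v,\qquad\text{where }\Delta v-\kappa v=4\bar\partial b.$$
By Lemma \ref{l.pde}, we have $\cB b\in\cQ$ and $\sup|\cB b|\leq C\|b\|_{C^1_l}$, where the last norm involves $b$ and its first leafwise derivative. Moreover, $\cB b=b$ on every leaf along which $b$ is holomorphic.

Let $\cQ_0$ be the image under $\cB$ of the space of smooth sections. Its elements are $\alpha$-H\"older. Since $\cB$ is the identity on $\cQ$, the space $\cQ_0$ is dense in $\cQ$.

\begin{lemma}\label{l.restriction}
The space of restrictions of elements of $\cQ_0$ to a leaf $L$ has complex dimension $3\gamma-3$ if $L$ is compact of genus $\gamma$. It has infinite dimension if $L$ is not compact.
\end{lemma}

\begin{proof}
These are the dimensions of the space of all bounded holomorphic quadratic differentials on $L$. Indeed, $g|_L$ is comparable to the Poincar\'e metric, and its injectivity radius is bounded below. A non-compact leaf therefore has no cusp, and so is not of finite conformal type. For such a surface it is classical that this space, on which Teichm\"uller space is modelled, has infinite dimension (see \cite[Chapter V]{Lehto}). It thus suffices to show that every bounded holomorphic differential $q$ on $L$ is a locally uniform limit of elements of $\cQ_0$.

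The derivative of $q$ is bounded, by Cauchy's estimates. Fix a smooth partition of unity $(\chi_i)$ subordinate to a finite foliated atlas, and an exhaustion $(L_n)$ of $L$ by compact sets. Only finitely many plaques of the $i$-th chart meet $L_n\cap\operatorname{supp}\chi_i$. Extend $\chi_iq$ from each of them, using transverse bump functions with disjoint supports, and sum over $i$. This gives smooth sections $b_n$ on $M$, bounded in $C^1_l$, with $b_n=q$ on $L_n$.

The corresponding sections $v_n$ are uniformly bounded, and $\Delta v_n=\kappa v_n$ inside $L_n$. Any limit of $(v_n)$ on $L$ is a bounded solution of $\Delta v=\kappa v$, and hence is zero. By elliptic estimates, $\cB b_n\to q$ locally uniformly on $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.q}]
For a compact subset $S$ of a transversal, let $\cG(S)$ be the set of $q\in\cQ$ which vanish identically on no leaf meeting $S$. By analytic continuation, this can be tested on the plaques through $S$. Hence $\cG(S)$ is open. By Baire's theorem, it suffices to find countably many sets $S$, together meeting every leaf, for which $\cG(S)$ is dense.

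Let $x$ be a point of a leaf $L$, and let $q_1,\dots,q_p\in\cQ_0$ be linearly independent on $L$. Take a foliated chart $V\times T$ around $x$, where $T\subset\R^d$ is a closed ball and $x\in V\times\{0\}$. There are points $z_1,\dots,z_p\in V$ such that the matrix $(q_i(z_j,t))$ is invertible for $t=0$. After shrinking $T$, it is invertible for all $t\in T$. For $q\in\cQ$, define a continuous map $c_q:T\to\C^p$ by
$$q(z_j,t)=\sum_ic_q^i(t)\,q_i(z_j,t),\qquad j=1,\dots,p.$$
If $c_q(t)\neq0$, then $q$ does not vanish identically on the leaf through $t$.

\smallskip
\emph{Non-compact leaves.} If $L$ is not compact, we take $2p>d/\alpha$. For $q\in\cQ_0$ the map $c_q$ is $\alpha$-H\"older, so its image has Hausdorff dimension at most $d/\alpha$. There are therefore arbitrarily small vectors $c\in\C^p$ outside this image, and then $q-\sum c^iq_i\in\cG(T)$. Thus $\cG(T)$ is dense.

\smallskip
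\emph{Compact leaves.} If $L$ is compact of genus $\gamma$, we take $p=3\gamma-3$, so that $2p>d$. Let $\pi:W\to L$ be a closed tubular neighbourhood with fibres transverse to $\cF$. We may suppose that $T$ lies in the fibre over $x$. Let $S\subset T$ be the set of points whose leaf is compact of genus $\gamma$.

By the Gauss--Bonnet theorem, such leaves have bounded area, and hence bounded diameter. If $T$ is small, those which meet $T$ therefore lie in $W$. They cover $L$, with degree one because the Euler characteristics agree. They are thus sections of $\pi$. A limit of such sections is again a section tangent to $\cF$, so $S$ is compact.

Let $q\in\cQ$. Since $2p>d$, the map $c_q$ can be approximated uniformly by a smooth map $c'$ which avoids $0$. Extend $a=c_q-c'$ continuously, with the same bound and with compact support, to a fixed slightly larger open ball $T'$. Cover $L$ by finitely many discs $V_j$, with a subordinate partition of unity $(\chi_j)$, and join each disc to $x$ by a path. If $T'$ is small, holonomy along these paths gives foliated charts $V_j\times T'$, with projections $\pi$ and $\pi_j$. The function
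$$\tilde a=\sum_j(\chi_j\circ\pi)\,(a\circ\pi_j)$$
is of class $C^\infty_l$ on $M$ and satisfies $\|\tilde a\|_{C^1_l}\leq C\sup|a|$. On the leaf through $t\in S$ it is constant, equal to $a(t)$. Hence $q'=q-\cB\big(\sum\tilde a^iq_i\big)$ is close to $q$, and $c_{q'}=c'$ on $S$. Thus $\cG(S)$ is dense.

\smallskip
Countably many charts of the first kind cover the non-compact leaves. For each $\gamma$, countably many charts of the second kind cover the compact leaves of genus $\gamma$. The proposition follows.
\end{proof}

\subsection{Harmonic map rays}

The following construction is that of \cite{Wolf,Hitchin,Wan}, carried out along the leaves.

\begin{lemma}\label{l.harmonic}
Let $q\in\cQ$ and let $u$ be given by Lemma \ref{l.pde}. Then
$$h_q=q+\bar q+\big(e^{2u}+|q|^2e^{-2u}\big)\,g$$
is a hyperbolic metric of class $C^\infty_l$. If $\sigma$ is a parallel section of its Cartan connection over $\tL$, then $f=\langle\sigma,s\rangle$ satisfies
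\begin{equation}\label{e.sub}
\Delta(f^2)\geq8|q|f^2.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $y=|q|^2e^{-4u}$ is less than $1$. Where $y>0$, equation \eqref{e.bochner} gives
$$\Delta\log y=4e^{2u}(y-1).$$
Looking at a maximum of $y$ on $M$, we see that $y\leq1$. By the strong maximum principle, the compact set $\{y=1\}$ is a union of leaves. On this set $\Delta u=-\kappa<0$, which is impossible at a minimum of the restriction of $u$. The set is therefore empty.

Put $\psi=u+\frac12\log\rho$, and
$$\zeta=e^\psi dz+\bar\varphi e^{-\psi}d\bar z,\qquad\omega=\psi_{\bar z}\,d\bar z-\psi_z\,dz.$$
Then $h_q=|\zeta|^2$, which is positive definite because $y<1$. Equation \eqref{e.bochner} reads $4\psi_{z\bar z}=e^{2\psi}-|\varphi|^2e^{-2\psi}$. Hence
$$d\zeta=\omega\wedge\zeta,\qquad d\omega=\tfrac12\,\zeta\wedge\bar\zeta.$$
These are the structure equations of a metric of curvature $-1$. In the trivialization $\zeta$, its Levi-Civita connection is $d-\omega$.

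The real vector $D^{h_q}_{\partial_{\bar z}}\partial_z$ has image $(e^\psi)_{\bar z}-\psi_{\bar z}e^\psi=0$ under $\zeta$, so it vanishes. By \eqref{e.hess}, we then have $f_{z\bar z}=f\,h_q(\partial_z,\partial_{\bar z})$, that is,
$$\Delta f=2\big(e^{2u}+|q|^2e^{-2u}\big)f.$$
The coefficient of $f$ is at least $4|q|$, and \eqref{e.sub} follows.
\end{proof}

\subsection{Proof of Theorem \ref{t.stretch}}

Let $q$ be given by Proposition \ref{p.q}. We show that $h_{\tau q}$ is $\beta$-stretched when $\tau$ is large.

For $\epsilon>0$ and $x\in M$, let $A_\epsilon(x)$ be the area of the set
$$\big\{v\in T_x\cF:\ |v|\leq1/2,\ |q|(\exp_xv)\leq\epsilon\big\},$$
where $\exp$ is the leafwise exponential map. The function $A_\epsilon$ is upper semicontinuous. The zeros of $q$ are isolated in every leaf, so $A_\epsilon$ decreases pointwise to $0$ as $\epsilon\to0$. By Dini's theorem, $\sup_MA_\epsilon\to0$.

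Let $\sigma$ be a parallel section over $\tL$ for $h_{\tau q}$, and let $f=\langle\sigma,s\rangle$. Let $x\in\tL$, and put $F=\max_{B(x,1)}f^2$. In the next two inequalities, $C$ depends only on $g$. We have $\Delta(f^2)\geq8\tau|q|f^2$ by \eqref{e.sub}. Integrating against a cut-off function gives
$$\tau\int_{B(x,1/2)}|q|f^2\leq CF.$$
Since $f^2$ is subharmonic, the mean value inequality applies. Splitting the ball according to whether $|q|\leq\epsilon$ or not, we get
$$f(x)^2\leq C\int_{B(x,1/2)}f^2\leq C\Big(\sup_MA_\epsilon+\frac1{\tau\epsilon}\Big)F.$$
Choose $\epsilon$, and then $\tau$, so that the last expression is at most $e^{-2\beta}F$. As $x$ is arbitrary, iteration yields
$$\max_{B(x,R)}|f|\geq e^{\beta(R-2)}\max_{B(x,1)}|f|\qquad\text{for }R\geq1.$$

Finally we use \eqref{e.hess}. On the one hand, $|\sigma|\geq|f|$. On the other hand, $B(x,1)$ contains an $h_{\tau q}$-ball of uniform radius, and $f''=f$ along the unit speed geodesics of $h_{\tau q}$. Hence $\max_{B(x,1)}|f|\geq c|\sigma(x)|$, where $c>0$ depends on $\tau$ but not on $L$, $x$ or $\sigma$. Thus $h_{\tau q}$ is $\beta$-stretched. This proves Theorem \ref{t.stretch}, and with it Theorem \ref{thmA}.\qed

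\section{Obstructions to smooth uniformization}\label{s.example}

Before proving Theorem \ref{thmB}, we show by an elementary example why the conformal class cannot be prescribed in Theorem \ref{thmA}, even in dimension three.

\subsection{A fixed conformal class}\label{ss.three}

Let $(\Sigma,h_0)$ be a closed hyperbolic surface and let $\widehat\Sigma$ be a connected infinite cyclic cover. Let $\Z$ act on the circle by a projective transformation having an attracting fixed point of multiplier $e^{-\mu}$. The horizontal foliation of $(\widehat\Sigma\times S^1)/\Z$ has two compact leaves. Let $L$ be one of the other leaves; it is an embedded copy of $\widehat\Sigma$.

Replace a thin collar of a simple closed geodesic of $L$ by a slightly longer cylinder $dr^2+f(r)^2d\theta^2$. Here $f$ is even and $f''=\chi f$, where $0\leq\chi\leq1$ is not identically $1$ but equals $1$ outside a small interval. This is a smooth version of grafting. Extend the result to a smooth leafwise metric $g$ which equals $h_0$ near the compact leaves. On $L$ its curvature $-\kappa$ satisfies $\kappa\leq1$ and $\kappa\not\equiv1$.

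Let $e^{2u}g$ be Candel's metric. Then $u=0$ on the compact leaves. On $L$, the function $u$ is bounded, does not depend on $\mu$, and solves $\Delta u=e^{2u}-\kappa$. The Omori--Yau maximum principle \cite{Yau} gives $u\leq0$, and the strong maximum principle then gives $u<0$. Outside the collar, $-u$ is a positive solution of a linear equation with bounded potential. By Harnack's inequality, $|u|\geq ce^{-Cn}$ on the $n$-th fundamental domain of $L$. At one end, this domain lies within $O(e^{-\mu n})$ of a compact leaf. Thus $u$ is not $\alpha$-H\"older when $\mu>C/\alpha$.

This foliation is a suspension. So the uniform bounds on transverse derivatives which are used in \cite[\S5.2]{AS} are a real restriction: they do not follow from the existence of normal tubes.

\subsection{A foliation of a five-dimensional manifold}

\paragraph{\textbf{Construction}} Let $A\in\mathrm{SL}_3(\Z)$ be the companion matrix of the irreducible polynomial $X^3-5X^2+6X-1$. It has an eigenvalue $e^\lambda\in(1.5,1.6)$ and an eigenvalue $e^{-\mu}\in(0,0.2)$. Since $1.6^3<5$, we have
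$$\nu:=\mu/\lambda>3.$$
Let $e_+$ and $e_-$ be corresponding eigenvectors. By irreducibility, the linear flow of $e_-$ on $\T^3=\R^3/\Z^3$ is minimal. Give the plane spanned by $e_+$ and $e_-$ the norm for which they are orthonormal, and let $S$ be its circle of half-lines. Define
$$M=(\T^3\times S\times\R)/\sim,\qquad(\theta,[v],t+1)\sim(A\theta,[Av],t).$$
The leaves of $\cF$ are the images of the maps
$$\R^2\ni(x,t)\longmapsto(\theta+xv,[v],t).$$
The leafwise metric
$$g=\lambda^2dt^2+|A^tv|^2dx^2$$
descends to $M$. All these objects are real analytic. We write $\tL(\theta,v)$ for the plane $\R^2$ parametrized as above; it is the universal cover of a leaf.

If $c(t)=A^tv$, then $|c|''\geq(c'',c)/|c|\geq\lambda^2|c|$. Hence the curvature $-|c|''/(\lambda^2|c|)$ of $g$ is at most $-1$. For $v=e_+$, the map $(x,t)\mapsto x+ie^{-\lambda t}$ is an isometry onto the upper half-plane.

\medskip
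\emph{We now suppose, for a contradiction, that $h\leq\Lambda^2g$ is a hyperbolic metric of class $C^k$ with $k>4\Lambda+2$.}

\medskip
\paragraph{\textbf{Cross-ratios at infinity}} Let $v_\epsilon=e_++\epsilon e_-$, with $|\epsilon|\leq1$. On the planes $\tL(\theta,v_\epsilon)$, the metrics $g$ and $h$ are uniformly bi-Lipschitz equivalent. They therefore have the same ideal boundary, and geodesics of $g$ are uniform quasi-geodesics of $h$ (see \cite[Chapter III.H]{BH}). The metric $h$ identifies this boundary with the projective line.

Vertical lines are geodesics of $g$. Let $\xi(x)$ be the limit of $(x,t)$ as $t\to+\infty$. The map $\xi$ is injective, because $|A^tv_\epsilon|\to\infty$. Put
$$D_n(\theta,\epsilon;x,x')=\cosh d_h\big((x,n),(x',n)\big),\qquad[a,b,c,d]=\frac{(a-b)(c-d)}{(a-c)(b-d)}.$$
For distinct real numbers $x_1,\dots,x_4$, the hyperboloid model gives
\begin{equation}\label{e.cross}
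R(\theta,\epsilon):=[\xi(x_1),\xi(x_2),\xi(x_3),\xi(x_4)]^2=\lim_{n\to\infty}\frac{D_n(\theta,\epsilon;x_1,x_2)\,D_n(\theta,\epsilon;x_3,x_4)}{D_n(\theta,\epsilon;x_1,x_3)\,D_n(\theta,\epsilon;x_2,x_4)}.
\end{equation}
The function $R$ is continuous in $\theta$. Indeed, the direction in which $(x_i,n)$ is seen from $(0,0)$, for the metric $h$, is continuous in $\theta$. It converges uniformly as $n\to\infty$, since the quasi-geodesics are uniform.

\medskip
\paragraph{\textbf{A differential equation}} Trivialize $E$ over the level $t=0$ by a smooth orthonormal frame whose third vector is $s$. Parallel transport for $\nabla^h$ along the path $\ell\mapsto(\theta+\ell v_\epsilon,[v_\epsilon],0)$ is governed by an equation
$$\frac{dP}{d\ell}=\Gamma(\theta+\ell v_\epsilon,\epsilon)\,P,$$
where $\Gamma$ is a matrix function of class $C^{k-1}$ on $\T^3\times[-1,1]$.

Put $T=e^{\lambda n}$. Then $A^nv_\epsilon=Tv_{\epsilon_n}$, where $\epsilon_n=\epsilon T^{-1-\nu}$. By \eqref{e.transport}, the number $D_n(\theta,\epsilon;x,x')$ is the $(3,3)$ entry of the resolvent, between the times $Tx$ and $Tx'$, of
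\begin{equation}\label{e.ode}
\frac{dP}{d\ell}=\Gamma(A^n\theta+\ell v_{\epsilon_n},\epsilon_n)\,P.
\end{equation}
When $\epsilon=0$ the path is a horocycle of $g$. The ends of a horocyclic arc of length $\ell$ are at distance at most $2\log(1+\ell)$. By \eqref{e.transport} again, the resolvent then satisfies
\begin{equation}\label{e.poly}
\|P(\ell,\ell')\|\leq(1+|\ell-\ell'|)^{2\Lambda}.
\end{equation}

We will use twice the following consequence of Duhamel's formula. Suppose that the resolvent $P$ of a linear equation is bounded by $B$ for all pairs of times in an interval of length $I$. Change the coefficient by at most $\eta$, where $IB\eta\leq1/2$. The new resolvent $\widetilde P$ satisfies $\sup\|\widetilde P-P\|\leq IB\eta\sup\|\widetilde P\|$, and hence
\begin{equation}\label{e.duhamel}
\|\widetilde P-P\|\leq2IB^2\eta.
\end{equation}

\subsection{Proof of Theorem \ref{thmB}}

The first lemma is the only place where high differentiability is used. Below, the constants may depend on $h$ and on the points $x_i$, but not on $n$.

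\begin{lemma}\label{l.constant}
For any distinct $x_1,\dots,x_4$, the function $\theta\mapsto R(\theta,0)$ is constant.
\end{lemma}

\begin{proof}
Fix $\theta$ and $x\neq x'$. We claim that there are polynomials $p_n$ of degree at most $k$ such that
\begin{equation}\label{e.claim}
D_n(\theta+ye_-,0;x,x')-p_n(y)\longrightarrow0\qquad\text{for every }y\in\R.
\end{equation}

Let $F_n(Y)$ be the $(3,3)$ entry of the resolvent, between $Tx$ and $Tx'$, for the coefficient
$$\Gamma(A^n\theta+Ye_-+\ell e_+,0).$$
Thus $D_n(\theta+ye_-,0;x,x')=F_n(yT^{-\nu})$. Replace this coefficient by its Taylor polynomial of degree $k-2$ in $Y$ at $0$, and let $\widetilde F_n(Y)$ be the corresponding entry. It is an entire function of $Y$.

For real $Y$ with $|Y|\leq1/T$, we apply \eqref{e.duhamel} with $I\leq CT$, $B\leq CT^{2\Lambda}$ and $\eta\leq CT^{1-k}$. This gives
\begin{equation}\label{e.approx}
|\widetilde F_n(Y)-F_n(Y)|\leq CT^{2+4\Lambda-k}\longrightarrow0.
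\end{equation}
By \eqref{e.poly}, it follows that $|\widetilde F_n|\leq CT^{2\Lambda}$ on the real diameter of the disc $\{|Y|\leq1/T\}$. On the whole disc, Gronwall's inequality gives $|\widetilde F_n|\leq e^{CT}$.

In each of the two half-discs, the harmonic measure of the semicircle seen from $Y$ is at most $CT|Y|$. Since $\log|\widetilde F_n|$ is subharmonic, we obtain
$$|\widetilde F_n(Y)|\leq CT^{2\Lambda}e^{CT^2|Y|}.$$
In particular, $|\widetilde F_n|\leq CT^{2\Lambda}$ on the complex disc of radius $T^{-2}$.

Let $p_n$ be the Taylor polynomial of degree $k$ of $y\mapsto\widetilde F_n(yT^{-\nu})$. For fixed $y$ and large $n$, Cauchy's estimates give
$$|\widetilde F_n(yT^{-\nu})-p_n(y)|\leq CT^{2\Lambda}\big(|y|\,T^{2-\nu}\big)^{k+1}.$$
This tends to $0$, because $\nu>3$ and $k>2\Lambda$. Together with \eqref{e.approx}, it proves \eqref{e.claim}.

Since $D_n\geq1$, the ratio of the two terms in \eqref{e.claim} tends to $1$. By \eqref{e.cross}, the function $r(y)=R(\theta+ye_-,0)$ is therefore a pointwise limit of fractions $a_n/b_n$, where $a_n$ and $b_n$ are polynomials of degree at most $2k$. Normalize the pair $(a_n,b_n)$ to have norm one, and pass to a limit $(a,b)\neq(0,0)$. Then $a=rb$, so $b\neq0$ and $r$ is rational outside a finite set.

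As $r$ is bounded, it has a limit as $y\to+\infty$. But $\theta+ye_-$ accumulates at every point of $\T^3$, and $R(\cdot,0)$ is continuous. Hence $R(\cdot,0)$ is constant.
\end{proof}

\begin{lemma}\label{l.standard}
We have $R(\theta,0)=[x_1,x_2,x_3,x_4]^2$. Moreover, $|d_h-d_g|$ is bounded on $\tL(\theta,e_+)$, uniformly in $\theta$.
\end{lemma}

\begin{proof}
Identify $\tL(\theta,e_+)$ with the upper half-plane, once for $g$ as above and once for $h$. The identity becomes a bi-Lipschitz map $\Phi$ of the half-plane. We may assume that its boundary extension fixes $\infty$. This extension then restricts to the homeomorphism $\xi:\R\to\R$.

Replacing $\theta$ by $\theta+ce_+$ amounts to adding $c$ to all the $x_i$. By Lemma \ref{l.constant}, the homeomorphism $\xi(x)\mapsto\xi(x+c)$ preserves the absolute values of cross-ratios. Letting one of the four points tend to $\infty$, we see that it is a similarity of $\R$. For $c\neq0$ it has no fixed point, so it is a translation. Thus $\xi(x+c)-\xi(x)$ does not depend on $x$, and $\xi$ is affine. This proves the first assertion.

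After composing $\Phi$ with an isometry, we may assume that it fixes every boundary point. By the stability of quasi-geodesics, it then moves points by a distance which is bounded in terms of its bi-Lipschitz constant. This proves the second assertion.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmB}]
By Lemma \ref{l.standard} and \eqref{e.transport}, the estimate \eqref{e.poly} improves. For $\epsilon=0$ and $x\neq x'$, we now have
$$\|P(\ell,\ell')\|\leq C(1+|\ell-\ell'|)^2,\qquad D_n(\theta,0;x,x')\geq T^2/C.$$

We compare the equations \eqref{e.ode} for $\epsilon=0$ and $\epsilon=1$. For $|\ell|\leq CT$, their coefficients differ by at most $CT^{-\nu}$, since $\Gamma$ is Lipschitz. We apply \eqref{e.duhamel} with $I\leq CT$, $B\leq CT^2$ and $\eta\leq CT^{-\nu}$, which is allowed for large $n$ because $\nu>3$. We get
$$|D_n(\theta,1;x,x')-D_n(\theta,0;x,x')|\leq CT^{5-\nu}=o(T^2).$$
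By \eqref{e.cross}, it follows that $R(\theta,1)=R(\theta,0)=[x_1,x_2,x_3,x_4]^2$.

Thus the map $\xi$ of the plane $\tL(\theta,e_++e_-)$ preserves the squares of cross-ratios. Exchanging $x_2$ and $x_4$ changes a cross-ratio $z$ into $1-z$, and the numbers $z^2$ and $(1-z)^2$ determine $z$. So $\xi$ preserves cross-ratios, and it is the restriction to $\R$ of a projective transformation. Its image omits exactly one point of the ideal boundary.

On the other hand, $|A^t(e_++e_-)|\to\infty$ as $t\to-\infty$. Distinct downward vertical rays are therefore not asymptotic for $g$. Nor is any of them asymptotic to an upward ray. Their endpoints give infinitely many boundary points outside the image of $\xi$. This is a contradiction, and so $k\leq4\Lambda+2$.

Every hyperbolic metric on $\cF$ satisfies $h\leq\Lambda^2g$ for some $\Lambda$, by compactness. Hence none is smooth.
\end{proof}

\section{Appendix: two leafwise elliptic equations}

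We prove Lemma \ref{l.pde}. For the interior elliptic estimates we refer to \cite{GT}. The continuity argument follows \cite[\S4.3]{AS}. The H\"older estimate uses the doubling of variables familiar from the theory of viscosity solutions.

\medskip
\paragraph{\textbf{Existence and uniqueness}} Solve $\Delta v-\kappa v=b$ on large balls of $\tL$, with zero boundary values. The maximum principle applied to $|v|^2$ gives $|v|\leq\sup|b|/\min\kappa$. For \eqref{e.bochner}, large positive constants are supersolutions and large negative constants are subsolutions. The Dirichlet problems thus have uniformly bounded solutions in this case as well.

In both cases, interior estimates allow us to pass to a limit on $\tL$. They bound its derivatives of each order uniformly in $L$. In the linear case they bound the first derivative by $C\sup|b|$.

If $F$ is the squared norm of the difference of two bounded solutions, then $\Delta F\geq cF$ for some $c>0$. By the Omori--Yau maximum principle \cite{Yau}, $F=0$. The bounded solution is therefore unique, and it descends to $L$.

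\medskip
\paragraph{\textbf{Continuity}} Let $x_n\to x$ in $M$, and choose converging oriented orthonormal frames of $T\cF$ at these points. The leafwise exponential maps are universal coverings $\R^2\to L_{x_n}$, and they converge in $C^\infty_{\mathrm{loc}}$ to that of $L_x$. The pulled-back equations converge too. The pulled-back solutions are relatively compact in $C^\infty_{\mathrm{loc}}$, and by uniqueness their only possible limit is the solution on $\tL_x$. The solutions are thus of class $C^\infty_l$.

\medskip
\paragraph{\textbf{H\"older continuity}} Suppose that $b$ is smooth. On the unit tangent bundle $T^1\cF$, put $f(p)=\mathrm{Re}\,v(p)$. Let $Y_1$ and $Y_2$ be the horizontal vector fields which project, at $p$, to $p$ and to its rotation by a right angle. They are smooth, and
$$(Y_1^2+Y_2^2)f=\kappa f+\mathrm{Re}\,b.$$
Embed $T^1\cF$ in a Euclidean space, and let $Y_i$ act diagonally on pairs $(p,p')$. Then $Y_i^2|p-p'|^2\leq C|p-p'|^2$. Put $\kappa_0=\min\kappa$. For $\alpha\in(0,1/2]$ small enough, independently of $b$, the function $\Psi=|p-p'|^{2\alpha}$ satisfies
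$$(Y_1^2+Y_2^2)\Psi\leq\tfrac12\kappa_0\Psi$$
off the diagonal.

Let $C_1>0$, and suppose that the continuous function $f(p)-f(p')-C_1\Psi$ has a positive maximum. At this maximum $p\neq p'$, and applying $Y_1^2+Y_2^2$ gives
$$0\geq\kappa_0\big(f(p)-f(p')\big)-C_2|p-p'|-\tfrac12\kappa_0C_1\Psi\geq\tfrac12\kappa_0C_1\Psi-C_2|p-p'|,$$
where $C_2$ does not depend on $C_1$. This is impossible when $C_1$ is large. Hence $v$ is $2\alpha$-H\"older. Its second leafwise derivatives are bounded, so its first leafwise derivative is $\alpha$-H\"older by interpolation in the plaques.\qed

\end{document}
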